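\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathcal T}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\UE}{\mathcal{UE}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\BB}{\mathbb B}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}
\title{Error terms and infinite-measure asymptotics for the orbit growth of subgroups of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
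\maketitle

\begin{abstract}
Let $G$ be a non-elementary subgroup of divergence type of the mapping class group of a closed surface. We express the orbit growth of $G$ in Teichm\"uller space through the Bowen--Margulis mass of the geodesics that reach a compact set within a given time. For finite measure this determines the size of the error term, and in the polynomial range and below it gives a second term. For infinite measure it gives an asymptotic formula in the mean, which holds pointwise in an optimal range of regular variation.
\end{abstract}

\section{Introduction}

Let a group act properly by isometries on a metric space, and let $N(R)$ count the points of an orbit in a ball of radius $R$. In negative curvature, the theorems of Margulis \cite{Margulis} and Roblin \cite{Roblin} give $N(R)\sim ce^{\delta R}$ when the Bowen--Margulis measure is finite and mixing. Gekhtman and Ma \cite{GM} obtained this asymptotic in Teichm\"uller space for every non-elementary subgroup of the mapping class group with finite Bowen--Margulis measure. Their theorem has no error term, and for infinite measure it says only that $N(R)=o(e^{\delta R})$. We show that one quantity governs both the error term in the first case and the order of growth in the second.

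Let $S$ be a closed oriented surface of genus at least $2$, and let $(\T,d)$ be its Teichm\"uller space with the Teichm\"uller metric. Let $G<\Mod(S)$ be non-elementary, with critical exponent $\delta$. Unless stated otherwise $G$ is of divergence type; this is automatic when the Bowen--Margulis measure is finite. Let $\{\nu_x\}$ be the Patterson--Sullivan density and $\mu$ the Bowen--Margulis measure on $QD^1(S)/G$ (see Section~\ref{sec:BM}). Fix $o,x,y\in\T$ and put
\[
N(R)=\sharp\{g\in G: d(x,gy)\le R\},\qquad \tilde N(R)=e^{-\delta R}N(R),\qquad c_0=\frac{\|\nu_x\|\|\nu_y\|}{\delta}.
\]
Let $K\subset QD^1(S)/G$ be the compact set lying over the closed $M$-neighborhood of $Go$, where $M$ is any sufficiently large constant. Writing $\mathsf g_t$ for the geodesic flow, define the \emph{wandering rate}
\[
W(R)=\mu\{q:\ \mathsf g_tq\in K\text{ for some }t\in[0,R]\}.
\]
It increases to the total mass $\|\mu\|$. If $\|\mu\|<\infty$, put
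\[
T(R)=\|\mu\|-W(R),\qquad E(R)=\tilde N(R)-\frac{c_0}{\|\mu\|}.
\]
The main theorem of \cite{GM}, with the constant normalized as in their equidistribution theorem, states that $E(R)\to0$.

A \emph{slow rate} is a positive non-increasing function $\psi$ on $[0,\infty)$ that tends to $0$ and satisfies $\psi(R)=O(\psi(2R))$. Examples are $(1+R)^{-p}$ for any $p>0$, and $1/\log(2+R)$. Every bounded function tending to $0$ is dominated by a slow rate. So part (1) below applies to every group covered by \cite{GM}.

\begin{theorem}\label{thm:finite}
Suppose that $\|\mu\|<\infty$.
\begin{itemize}
\item[(1)] Let $\psi$ be a slow rate. Then $E=O(\psi)$ if and only if $T=O(\psi)$, and in that case
\[
N(R)=\Big(\frac{c_0}{\|\mu\|}+\frac{c_0}{\|\mu\|^2}\,T(R)+o(\psi(R))\Big)e^{\delta R}.
\]
\item[(2)] Let $\omega$ be concave and increasing, with $\omega(0)=0$ and $\omega(R)/\log R\to\infty$. Then $E=O(e^{-\kappa\omega})$ for some $\kappa>0$ if and only if $T=O(e^{-\kappa\omega})$ for some $\kappa>0$.
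\end{itemize}
\end{theorem}

The endpoint $\omega(R)=R$ characterizes Yang's statistically convex cocompact subgroups \cite{YangSCC}.

\begin{corollary}\label{cor:scc}
An arbitrary non-elementary subgroup satisfies $N(R)=ce^{\delta R}+O(e^{(\delta-\kappa)R})$ for some $c,\kappa>0$ if and only if it is statistically convex cocompact.
\end{corollary}

The formula in Theorem~\ref{thm:finite}(1) can be written $\tilde N=c_0/W+o(\psi)$. In this form it extends to infinite measure. Put $C_\alpha=\sin(\pi\alpha)/(\pi\alpha)$, with value $1$ at $\alpha=0$.

\begin{theorem}\label{thm:infinite}
Let $\mu$ be finite or infinite.
\begin{itemize}
\item[(1)] We have $\frac1R\int_0^R\tilde N\asymp 1/W(R)$ as $R\to\infty$, and
\[
\lim_{s\downarrow0}\ \Big(s\int_0^\infty e^{-sR}\tilde N(R)\,dR\Big)\Big(s\int_0^\infty e^{-sR}W(R)\,dR\Big)=c_0.
\]
\item[(2)] If $W$ is regularly varying of index $\alpha\in[0,\frac12)$, then
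\[
N(R)\sim C_\alpha\,c_0\,\frac{e^{\delta R}}{W(R)}.
\]
\item[(3)] If $W$ is regularly varying of index $\alpha\in[\frac12,1)$, the same formula holds as $R\to\infty$ outside a set of density zero.
\end{itemize}
\end{theorem}

Every slow rate and every such index occurs, and the threshold $\frac12$ is optimal.

\begin{theorem}\label{thm:examples}
\begin{itemize}
\item[(1)] For every slow rate $\psi$ there is $G<\Mod(S)$ with $\|\mu\|<\infty$ and $E(R)\asymp\psi(R)$ for large $R$.
\item[(2)] For every $\alpha\in[0,1)$ there is $G<\Mod(S)$ with $\|\mu\|=\infty$ and $W$ regularly varying of index $\alpha$. If $\alpha\ge\frac12$, one can also arrange that $\limsup W(R)\tilde N(R)=\infty$.
\end{itemize}
\end{theorem}

We do not determine the best $\kappa$ in Theorem~\ref{thm:finite}(2), and we prove nothing new about the growth of groups of convergence type.

Before \cite{GM}, the leading term was found by Athreya--Bufetov--Eskin--Mirzakhani \cite{ABEM} for $\Mod(S)$, and by Gekhtman \cite{Gekhtman} for convex cocompact subgroups with an axis in the principal stratum. Arana-Herrera \cite{AH1} obtained a power saving for $\Mod(S)$ from exponential mixing of the Masur--Veech measure. The mixing argument of \cite{GM} rests on non-arithmeticity of the length spectrum, which Choi and Kim \cite{CK} prove for all non-elementary subgroups using cross ratios. We need a quantitative non-degeneracy of the cross ratio, and we derive it from convexity of intersection numbers. In negative curvature, asymptotics in infinite measure were obtained for abelian covers by Pollicott--Sharp \cite{PS} and for certain Schottky groups with cusps by Vidotto \cite{Vidotto}.

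Our proof does not pass through mixing. We show that every $G$ as above has a cross section whose first return map is a full shift, and that this coding extends exactly to orbit points. Counting then becomes a renewal problem, as in Lalley \cite{Lalley}. The section is modeled on Rivera-Letelier's nice sets \cite{RL}. The second term in Theorem~\ref{thm:finite} is the counterpart of the one in the operator renewal theorems of Sarig \cite{Sarig} and Gou\"ezel \cite{Gouezel}. Theorem~\ref{thm:infinite} is the counterpart of Aaronson's asymptotic renewal equation \cite{Aaronson} and of the renewal theorems of Garsia--Lamperti \cite{GL}, Erickson \cite{Erickson} and Melbourne--Terhesiu \cite{MT}. To handle the sharp cutoff $d(x,gy)\le R$ we adapt Dolgopyat's method \cite{Dolgopyat} to return times that may have only a first moment. As in Li--Pan \cite{LP}, this involves counting the steps at which cancellation occurs.

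\section{Background on Teichm\"uller theory}

Write $|g|=d(o,go)$. Let $\UE\subset\PMF$ be the set of minimal uniquely ergodic foliations, and $\Lambda\subset\PMF$ the limit set of $G$. The fixed pairs of pseudo-Anosov elements of $G$ are dense in $\Lambda\times\Lambda$ \cite{MP}. Implied constants may depend on $G,o,x,y,K$ and on the rate under discussion.

\medskip\noindent\textbf{Gardiner--Masur compactification.}
For $z,z'\in\T$ and $\eta,\lambda\in\MF$ define a symmetric invariant pairing by
\[
\ip z{z'}=e^{d(z,z')},\qquad \ip z\lambda=\operatorname{Ext}_z(\lambda)^{1/2},\qquad \ip\eta\lambda=i(\eta,\lambda).
\]
Give $\mathcal X=\T\cup\PMF$ the topology induced from the Gardiner--Masur compactification. The expressions
\[
\varrho(z,z')=\frac{\ip z{z'}}{\ip zo\ip o{z'}},\qquad
\Delta(z_1,z_2;z_1',z_2')=\log\frac{\ip{z_1}{z_1'}\ip{z_2}{z_2'}}{\ip{z_1}{z_2'}\ip{z_2}{z_1'}}
\]
are unchanged by scaling foliations, so they make sense on $\mathcal X$.

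An oriented Teichm\"uller line has a backward and a forward projective foliation, which we call its \emph{ends}. Filling pairs form an open subset of $\PMF^2$. Each is the pair of ends of a unique line, which depends continuously on the pair. Through each point of $\T$ there is exactly one line with a given forward end \cite{GaMa,HM}. We use two further facts.
\begin{itemize}
\item[(A.1)] For $u\in\T$ we have $\ip z{z'}\le\ip zu\ip u{z'}$, with equality if $u$ lies on a geodesic from $z$ to $z'$ \cite{Kerckhoff,GaMa}. In particular $\varrho\le1$.
\item[(A.2)] The function $\varrho$ extends continuously to the compactification, and $\varrho(\xi,z)=0$ with $\xi\in\UE$ forces $z=\xi$ \cite{Miyachi}. So if $z_n\to\xi\in\UE$ and $\varrho(z_n,z_n')\to0$, then $z_n'\to\xi$.
\end{itemize}
By the definition of $\varrho$ and (A.1),
\begin{align}
\varrho(gz,go)\,\varrho(z,g^{-1}o)&=e^{-2|g|},\label{eq:conv}\\
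\varrho(z,u)\,\varrho(u,z')&\le e^{-2d(o,u)}\quad\text{if $u\in\T$ lies on a geodesic from $z$ to $z'$.}\label{eq:between}
\end{align}
Note that $\varrho(z,\cdot)\gtrsim1$ when $z$ stays in a bounded subset of $\T$.

\begin{lemma}\label{lem:ends}
Let $\xi^-\ne\xi^+$ lie in $\UE$, and let $z_n\to\xi^-$ and $z_n'\to\xi^+$ in $\mathcal X$. Then the ends of the line from $z_n$ to $z_n'$ converge to $(\xi^-,\xi^+)$, and its part between $z_n$ and $z_n'$ meets a fixed compact set.
\end{lemma}
\begin{proof}
Let $\beta_n$ be the forward end. Since $\varrho(z_n,z_n')\gtrsim1$, \eqref{eq:between} gives $\varrho(z_n',\beta_n)\to0$, so $\beta_n\to\xi^+$. The backward ends are treated in the same way. Hence the lines contain points $o_n$ of a fixed compact set. If $o_n$ were not between $z_n$ and $z_n'$, then \eqref{eq:between} would give $\varrho(z_n,z_n')\to0$.
\end{proof}

\noindent\textbf{Train tracks.}
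The space $\MF$ has a homogeneous piecewise linear (PL) structure preserved by $\Mod(S)$. The measures on a train track form a convex polyhedral cone, which is PL embedded in $\MF$ \cite{PH}. We call it a \emph{track cone}.
\begin{itemize}
\item[(B.1)] On a given track cone, $i(\eta,\cdot)$ is convex \cite[Appendix A]{Mirzakhani} (see also \cite{AH3}) and Lipschitz with constant $O(\ip o\eta)$ \cite{LS}.
\item[(B.2)] There are finitely many curves $\gamma_j$ such that $\lambda\mapsto(i(\gamma_j,\lambda))_j$ is injective and PL \cite{FLP}. It is therefore bi-Lipschitz on each track cone.
\item[(B.3)] Distinct points $\xi^\pm\in\UE$ have neighborhoods covered by finitely many track cones $\mathcal C_j^\pm$ such that $i$ is bilinear on each $\mathcal C^-_j\times\mathcal C^+_k$.
\end{itemize}
To see (B.3), pass to geodesic laminations. The support of $\xi^\pm$ is minimal and filling, so it lies in only finitely many maximal laminations. Those for $\xi^-$ share no leaf with those for $\xi^+$. Sufficiently thin train track neighborhoods of them therefore meet efficiently, and $i$ is the sum over crossings of the products of the weights. Finally, if $\lambda_n\to\xi^\pm$, every Hausdorff limit of the supports lies in one of these maximal laminations. So $\lambda_n$ is eventually carried by one of the tracks.

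\begin{lemma}\label{lem:linear}
There are disjoint open sets $O^\pm\subset\PMF$ meeting $\Lambda$ with the following properties.
\begin{itemize}
\item[(1)] The kernel $i$ is positive and has finite rank over $O^-\times O^+$.
\item[(2)] There are a space $\mathsf V$ with $2\le\dim\mathsf V<\infty$ and continuous homogeneous maps $\eta\mapsto \mathsf f_\eta\in\mathsf V^*$ over $\Lambda\cap O^-$ and $\lambda\mapsto \mathsf v_\lambda\in\mathsf V$ over $\Lambda\cap O^+$ such that $i(\eta,\lambda)=\mathsf f_\eta(\mathsf v_\lambda)$. Under either map, the image of any nonempty relatively open set spans.
\item[(3)] Let $g\in G$, and let $O_1^\pm\subset O^\pm$ be open sets meeting $\Lambda$ with $g^{\pm1}O_1^\pm\subset O^\pm$. Then there is $M_g\in GL(\mathsf V)$ with $M_g\mathsf v_\lambda=\mathsf v_{g\lambda}$ over $\Lambda\cap O_1^+$, and $\|M_g^{-1}\|\lesssim e^{|g|}$.
\end{itemize}
\end{lemma}
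\begin{proof}
Applying (B.3) to the fixed points of a pseudo-Anosov element of $G$ gives (1). We will use repeatedly that if finitely many closed sets cover a nonempty open subset of $\Lambda$, then one of them contains a nonempty open part of it.

Shrink $O^+$ so that $\Lambda\cap O^+$ lies in one cone $\mathcal C$, on which every $i(\eta,\cdot)$ with $\eta\in O^-$ is linear. Shrink it further so that the span $\mathsf W$ of $\Lambda\cap O^+$ has the least possible dimension. Then shrink $O^-$ so that the same holds for the span of the forms $i(\eta,\cdot)|_{\mathsf W}$, $\eta\in\Lambda\cap O^-$. Let $\mathsf V$ be the quotient of $\mathsf W$ by their common kernel. This gives (2), except for the bound $\dim\mathsf V\ge2$.

Suppose that $\dim\mathsf V=1$. Take a pseudo-Anosov $g\in G$ with repelling point $g^-\in O^-$ and attracting point $g^+\in O^+$. Take $\lambda\in\Lambda\cap O^+$ different from $g^+$, and $n$ with $g^{-n}\lambda\in O^-$. Then $i(\lambda,\cdot)=c\,i(g^-,\cdot)$ on $\Lambda\cap g^nO^+$ for some $c>0$, and $i(\lambda,\cdot)$ is PL near $g^+$. So a neighborhood of $g^+$ in $\mathcal C$ is covered by finitely many closed subcones of full dimension on which $i(\lambda,\cdot)$ is linear. One of them contains an open part of $\Lambda\cap O^+\cap g^nO^+$. The corresponding linear form equals $c\,i(g^-,\cdot)$ on all of $\mathsf W$. By convexity it is at most $i(\lambda,\cdot)$ on $\mathcal C$. Evaluating at $\lambda$ gives $0<c\,i(g^-,\lambda)\le i(\lambda,\lambda)=0$, a contradiction.

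In (3), the map $M_g$ is well defined because $\mathsf f_\eta(\mathsf v_{g\lambda})=\mathsf f_{g^{-1}\eta}(\mathsf v_\lambda)$ for $\eta\in\Lambda\cap O_1^-$, and these $\mathsf f_\eta$ span. The set $\mathcal C\cap g^{-1}\mathcal C$ is a finite union of closed convex cones on which $g$ is linear. One of them, $\mathcal C'$, contains an open part of $\Lambda\cap O_1^+$. The corresponding linear map sends $\mathsf W$ onto $\mathsf W$ and induces $M_g$. For $\lambda,\lambda'\in\mathcal C'$, (B.1) and (B.2) give
\[
\|\lambda-\lambda'\|\lesssim\max_j|i(g\gamma_j,g\lambda)-i(g\gamma_j,g\lambda')|\lesssim e^{|g|}\|g\lambda-g\lambda'\|.
\]
Since $\mathsf W\subset\mathcal C'-\mathcal C'$, the bound on $M_g^{-1}$ follows.
\end{proof}

\section{The Bowen--Margulis measure}\label{sec:BM}

\subsection{Conformal densities}
The Patterson--Sullivan density is a $G$-equivariant family of finite measures with $\frac{d\nu_x}{d\nu_o}(\eta)=(\ip o\eta/\ip x\eta)^\delta$. Thus, for a function $\Phi$ on $\MF$ that is homogeneous of degree $-\delta$, the integral
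\[
I(\Phi)=\int\Phi(\eta)\ip x\eta^\delta\,d\nu_x(\eta)
\]
is independent of $x$ and is $G$-invariant. The measure $\mu$ is induced on $QD^1(S)/G$ by $\varrho(\xi,\eta)^{-\delta}d\nu_o(\xi)\,d\nu_o(\eta)\,dt$, where $\xi,\eta$ are the ends of a line and $t$ is arclength. We need the following form of the Hopf--Tsuji--Sullivan theorem.

\begin{theorem}[{\cite{YangConf,Coulon}; see also \cite[Section 3]{GM}}]\label{thm:HTS}
For $G$ of divergence type, $\nu_o$ has no atoms, gives full measure to $\UE$, and has support $\Lambda$. The geodesic flow is conservative and ergodic for $\mu$. For almost every $\eta$ and every $z\in\T$, the $G$-orbit of $(z,\eta)$ accumulates at every pair of distinct points of $\Lambda\cap\UE$.
\end{theorem}

\noindent\textbf{Convention.}
We assume that $G$ is torsion free. In general, pass to a torsion-free subgroup of finite index, keep the density, and replace $K$ by its preimage. With the orbifold normalization of $\mu$, this multiplies $W$ and $T$ by the index. The function $N$ becomes a sum of counting functions of the subgroup, one for each coset. The only effect is to replace $Z$ and $B$ in \eqref{eq:renewal} by finite sums of terms of the same kind.

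\subsection{A Markov section}
Choose $\xi^\pm\in O^\pm\cap\Lambda\cap\UE$ that are not the fixed points of a pseudo-Anosov element. An element fixing both points translates the line joining them, so it is trivial. By Lemma~\ref{lem:ends} there are disjoint closed neighborhoods $U^\pm\subset\mathcal X$ of $\xi^\pm$ such that $U^\pm_\infty:=U^\pm\cap\PMF\subset O^\pm$ and, for $(z,z')\in U^-\times U^+$,
\begin{equation}\label{eq:transverse}
\varrho(z,z')\gtrsim1,\quad\text{and the geodesic from $z$ to $z'$ passes within $M_0$ of $o$.}
\end{equation}
Here $M_0$ is a constant. Statements below for the sign $+$ have evident counterparts for the sign $-$.

On $U^+_\infty$ put $D^+(\lambda,\lambda')=\sup_{\eta,\eta'\in U^-_\infty}|\Delta(\eta,\eta';\lambda,\lambda')|$. A mapping class moves the curves of (B.2) into $U_\infty^-$, so $D^+$ separates points. It is thus a metric inducing the usual topology. Moreover
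\begin{equation}\label{eq:product}
|\Delta(\eta,\eta';\lambda,\lambda')|\lesssim D^-(\eta,\eta')\,D^+(\lambda,\lambda').
\end{equation}
Indeed, by finite rank we can write $\varrho(\eta,\lambda)=f_\eta(v_\lambda)$ on $U_\infty^-\times U_\infty^+$, with two bounded spanning families in dual finite-dimensional spaces. Then $|\Delta|\asymp|(f_\eta\wedge f_{\eta'})(v_\lambda\wedge v_{\lambda'})|$, so $D^+\asymp\|v_\lambda\wedge v_{\lambda'}\|$ and $D^-\asymp\|f_\eta\wedge f_{\eta'}\|$.

\medskip\noindent\textbf{Shadows.}
For $z\in\T$ let $\cO^+(z)$ be the set of forward ends of the lines through $z$ with backward end in $U^-_\infty$. For $z\in\PMF$ let $\cO^+(z)=\{z\}$. Then
\begin{equation}\label{eq:shadow}
z_n\to\xi^+\quad\text{if and only if}\quad\cO^+(z_n)\to\xi^+\text{ uniformly.}
\end{equation}
The forward implication follows from \eqref{eq:between} and \eqref{eq:transverse}. For the converse, let $z_n\in\T$ and $\eta\in U^-_\infty\cap\UE$. The lines from $\eta$ through $z_n$ converge to the line from $\eta$ to $\xi^+$. By \eqref{eq:between}, an accumulation point of $z_n$ lies on that line or is one of its ends. Two different choices of $\eta$ leave only $\xi^+$.

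\medskip\noindent\textbf{Contracting elements.}
For neighborhoods $U_1^\pm\subset U^\pm$ of $\xi^\pm$ consider the semigroup
\[
\cP=\{p\in G:\ p(U^+\cup\{o\})\subset U_1^+,\ \ p^{-1}(U^-\cup\{o\})\subset U_1^-\}.
\]
For $p\in\cP$ we have $\cO^+(pz)\subset p\,\cO^+(z)$. By \eqref{eq:transverse}, for $p,p'\in\cP$ and $z\in U^+$,
\begin{equation}\label{eq:additive}
|pp'|=|p|+|p'|+O(1),\qquad r(p,z):=\log\frac{\ip{\xi^-}{pz}}{\ip{\xi^-}z}=|p|+O(1),
\end{equation}
with constants independent of $U_1^\pm$. Using \eqref{eq:product}, \eqref{eq:shadow}, (A.2) and Lemma~\ref{lem:ends}, we fix $U_1^\pm$ and $\epsilon_1>0$ so small that:
\begin{itemize}
\item[(i)] for $p\in\cP$, the map $p^{\pm1}$ contracts $D^\pm$ by the factor $\theta=\frac1{10}$;
\item[(ii)] in \eqref{eq:additive}, $|pp'|\ge\max(|p|,|p'|)+1$ and $r(p,z)\ge1$;
\item[(iii)] if $z\in U_1^\pm$ and $\varrho(z,z')\le\epsilon_1$, then $\cO^\pm(z')\subset U^\pm_\infty$;
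\item[(iv)] lines from $U_1^-$ to $U_1^+$ have their ends in $U^-_\infty\times U^+_\infty$.
\end{itemize}
Let $\BB_j^\pm$ be the open $D^\pm$-ball of radius $j\varepsilon$ about $\xi^\pm$. We take $\varepsilon$ so small that $\BB_4^\pm$ is open in $\PMF$, that $\cO^\pm(z)\subset\BB_4^\pm$ implies $z\in U_1^\pm$, and that the next lemma holds.

\begin{lemma}\label{lem:overlap}
For small $\varepsilon$, if $\BB_4^-\times\BB_4^+$ meets its translate by $g\ne1$, then $g$ or $g^{-1}$ lies in $\cP$.
\end{lemma}
\begin{proof}
Suppose that $g_n\ne1$ and that both $(\alpha_n,\beta_n)$ and $g_n^{-1}(\alpha_n,\beta_n)$ tend to $(\xi^-,\xi^+)$. The stabilizer of this pair is trivial, so $|g_n|\to\infty$. The line from $\alpha_n$ to $\beta_n$ passes within $M_0$ of $o$ and of $g_no$. Replacing $g_n$ by its inverse if necessary, we may assume that it does so in this order. By \eqref{eq:between} and (A.2), $g_n^{\pm1}o\to\xi^\pm$. By \eqref{eq:conv} and \eqref{eq:transverse}, $g_n^{\pm1}U^\pm\to\xi^\pm$ uniformly. So $g_n\in\cP$ for large $n$.
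\end{proof}

\begin{lemma}\label{lem:nice}
There are open sets $V_\infty^\pm$ with $\BB_1^\pm\subset V^\pm_\infty\subset\BB_2^\pm$ such that, if $V_\infty^-\times V_\infty^+$ meets its translate by $g\neq1$, then $g$ or $g^{-1}$ lies in the semigroup
\[
\Sigma=\{p\in\cP:\ p\BB_3^+\subset V^+_\infty,\ \ p^{-1}\BB_3^-\subset V^-_\infty\}.
\]
\end{lemma}
\begin{proof}
Consider the sets $p\BB_3^+$, indexed by those $p\in\cP$ with $p^{-1}\xi^-\in\BB_4^-$. Call two of them adjacent if they meet. We claim that a finite connected subfamily lies in $p_0\BB_4^+$, where $p_0$ is an index with $|p_0|$ least.

Delete $p_0$. By induction, each remaining component lies in a set $p\BB_4^+$ with $p$ one of its indices, and this set meets $p_0\BB_3^+$. Both $p\BB_4^-$ and $p_0\BB_4^-$ contain $\xi^-$. Lemma~\ref{lem:overlap}, (ii) and the choice of $p_0$ give $p_0^{-1}p\in\cP$. So $p_0^{-1}p\BB_4^+$ has diameter at most $8\theta\varepsilon<\varepsilon$ and meets $\BB_3^+$. It therefore lies in $\BB_4^+$, which proves the claim.

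By the claim, the union of any component of the whole family has diameter at most $8\theta\varepsilon$. Let $V_\infty^+$ be the union of $\BB_1^+$ and all components meeting it, and define $V_\infty^-$ symmetrically. Suppose that $V_\infty^-\times V_\infty^+$ meets its translate by $p\in\cP$. Then $p^{-1}\xi^-\in\BB_4^-$ by (i). So $p\BB_3^+$ belongs to the family and meets $V_\infty^+$, and is therefore contained in it. Symmetrically $p^{-1}\BB_3^-\subset V_\infty^-$.
\end{proof}

\noindent\textbf{Gates.}
Put $V^\pm=\{z\in\mathcal X:\cO^\pm(z)\subset V_\infty^\pm\}$. This is a neighborhood of $\xi^\pm$ contained in $U_1^\pm$, and $p^{\pm1}V^\pm\subset V^\pm$ for $p\in\Sigma$. We call $g\in G$ a \emph{gate} of $(z,z')$ if $z\in gV^-$ and $z'\in gV^+$.

By (iv) and the definition of shadows, a gate of $(z,z')$ is also a gate of the pair of ends of the line from $z$ to $z'$. So by Lemma~\ref{lem:nice} the gates of a pair are totally ordered by the relation $g^{-1}g'\in\Sigma$. If $g$ and $gpp'$ are gates with $p,p'\in\Sigma$, then so is $gp$. Hence two gates are consecutive exactly when they differ by an element of $\cA=\Sigma\setminus\Sigma^2$. It follows that $\Sigma$ is the free semigroup on $\cA$, that the sets $aV^+$ with $a\in\cA$ are disjoint, and that so are the sets $a^{-1}V^-$. We call the elements of $\cA$ \emph{letters}.

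A pair of points of $\T$ has finitely many gates, by \eqref{eq:transverse}. Let $\cG_Z$ be the set of $g$ for which $(x,gy)$ has no gate, and put
\[
\cG_A=\{g:g^{-1}x\in V^-\setminus\Sigma^{-1}V^-\},\qquad \cG_B=\{g:gy\in V^+\setminus\Sigma V^+\}.
\]
Listing the gates of $(x,gy)$ in order shows that multiplication is a bijection
\begin{equation}\label{eq:coding}
\bigsqcup_{n\ge0}\cG_A\times\cA^n\times\cG_B\longrightarrow G\setminus\cG_Z.
\end{equation}

\begin{lemma}\label{lem:distortion}
If $w\in\cA^n$, $z_1,z_2\in V^-$ and $z_1',z_2'\in wV^+$, then $|\Delta(z_1,z_2;z_1',z_2')|\lesssim\theta^n$.
\end{lemma}
\begin{proof}
Let $(\alpha_j,\beta_j)$ be the ends of the line from $z_j$ to $z_j'$. Both $1$ and $w$ are gates, so $\alpha_j\in V_\infty^-$ and $\beta_j\in wV^+_\infty$. By (A.1),
\[
\ip{z_j}{z_k'}\ge\frac{\ip{\alpha_j}{\beta_k}}{\ip{\alpha_j}{z_j}\ip{z_k'}{\beta_k}},
\]
with equality if $j=k$. (A factor in the denominator is omitted when the point in it is already a foliation.) Hence $\Delta(z_1,z_2;z_1',z_2')\le\Delta(\alpha_1,\alpha_2;\beta_1,\beta_2)\lesssim\theta^n$. Exchanging $z_1$ and $z_2$ gives the lower bound.
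\end{proof}

The first assertion of the next lemma is a form of Yang's extension lemma \cite{YangSCC}.

\begin{lemma}\label{lem:extension}
Every $g\in G$ has an extension $g^*=ugv\in\Sigma$ with $u,v$ in a fixed finite set. Let $n(g)$ be the number of letters of $g^*$. If $z,z'\in\T$ and $d(z,o)+|g|+d(go,z')\le d(z,z')+C$, then $(z,z')$ has at least $n(g)-O_C(1)$ gates.
\end{lemma}
\begin{proof}
Using powers of pseudo-Anosov elements, choose $u_1,\dots,u_4\in G$ such that each point of $\PMF$ is sent into $V^+$ by all but at most one of them. Choose $v_1^{-1},\dots,v_4^{-1}$ in the same way for $V^-$. Among the sixteen products $g^*=u_jgv_k$, at most twelve violate one of the conditions $g^*\xi^\pm\in V^+$ and $(g^*)^{-1}\xi^-\in V^-$. For any other product, $1$ and $g^*$ are gates of $(\xi^-,g^*\xi^+)$. As $g^*\xi^-\notin V^-$, we get $g^*\in\Sigma$.

For the second assertion, translate by $u$ and enlarge $C$, so that the hypothesis holds with $g^*$ in place of $g$. Write $g^*=w_1w_2w_3$, where $w_2$ and $w_3$ have at least $n_0$ letters each, and put $z''=(w_1w_2)^{-1}z'$. By \eqref{eq:additive},
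\[
d(o,z'')\ge|w_3|+d(w_3o,z'')-O_C(1),\qquad\text{so}\qquad\varrho(w_3o,z'')\lesssim_C e^{-2|w_3|}.
\]
For large $n_0$, (iii) gives $\cO^+(z'')\subset U_\infty^+$. By (i), the word $w_2$ without its first letter maps $U^+_\infty$ into $\BB_3^+$. So $\cO^+(w_2z'')\subset V_\infty^+$, that is, $z'\in w_1V^+$. Symmetrically, $z\in w_1V^-$ if $w_1$ has at least $2n_0$ letters.
\end{proof}

Say that a subset of $G$ has \emph{bounded type} if $n(\cdot)$ is bounded on it.

\begin{corollary}\label{cor:type}
The sets $\cG_Z,\cG_A,\cG_B$ have bounded type. So does, for each $C$, the set of $g$ such that some letter factors as $a=g'gg''$ with $|g'|+|g|+|g''|\le|a|+C$.
\end{corollary}
\begin{proof}
Fix $x_0\in V^-\cap\T$ and $y_0\in V^+\cap\T$. Only finitely many $p\in\Sigma$ satisfy $y_0\in pV^+$ or $x_0\in p^{-1}V^-$. So in the four cases the pairs $(x,gy)$, $(x,gy_0)$, $(x_0,gy)$ and $(x_0,ay_0)$, respectively, have boundedly many gates. Apply Lemma~\ref{lem:extension}.
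\end{proof}

\subsection{Return times}
Let $\Omega\subset QD^1(S)$ consist of the differentials with ends $(\xi,\eta)\in V_\infty^-\times V_\infty^+$ and with base point $z$ determined by $\ip z\eta=\ip{\xi^-}\eta$. These base points form a bounded set, and we take $M$ so large that $\Omega$ projects into $K$. A line crosses $g\Omega$ exactly when $g$ is a gate of its ends. The time from $\Omega$ to $a\Omega$ is $\tau=r(a,a^{-1}\eta)\ge1$. Thus $\Omega$ embeds in the quotient, and $\tau$ is its first return time. By Theorem~\ref{thm:HTS}, the sets $a^{\pm1}V^\pm$ partition $V^\pm$ up to a null set.

Define a measure and a function on $V^+$ by
\[
\nu(f)=I\big(\mathbf 1_{V^+}f\,\ip{\xi^-}\cdot^{-\delta}\big),\qquad h(z)=\ip{\xi^-}z^\delta\,I\big(\mathbf 1_{V^-}\ip\cdot z^{-\delta}\big)\asymp1.
\]
Then $h\,d\nu$ is the law of the forward end on $\Omega$. Our theorems are unaffected by scaling the density, so we assume $\nu(h)=1$. The letter $a$ then has probability $\asymp e^{-\delta|a|}$.

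Let $F(t)$ be the probability that $\tau>t$. The functions $W$ and $T$ formed with $\Omega$ in place of $K$ are
\[
W_\Omega(R)=\int_0^RF,\qquad T_\Omega(R)=\int_R^\infty F.
\]
For $t\ge0$, let $H(t)$ be the probability that a sum of $k_0$ independent copies of $\tau$ exceeds $t$. Thus $H(t)\le k_0F(t/k_0)$. If $\cG$ has bounded type and $C$ is a constant, then for large $k_0$
\begin{equation}\label{eq:tail}
\sum_{g\in\cG,\ |g|\ge t-C}e^{-\delta|g|}\lesssim H(t).
\end{equation}
Indeed, $g\mapsto g^*$ has fibers of bounded size, and $|g|$ is within $O(1)$ of the sum of the lengths of the letters of $g^*$. Bounded shifts are absorbed by increasing $k_0$, since $\tau\ge1$. We fix one $k_0$ that serves for all uses of \eqref{eq:tail}.

\begin{lemma}\label{lem:compare}
For $R\ge1$,
\[
0\le W(R)-W_\Omega(R)\lesssim (H*H)(R)\lesssim H(R/2)\,W_\Omega(R).
\]
In particular $W\sim W_\Omega$.
\end{lemma}
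\begin{proof}
Fix an integer $j\in[0,R]$. Consider an orbit that avoids $\Omega$ during $[0,R]$ and meets $K$ during $[j,j+1]\cap[0,R]$. It lies in a passage between two returns to $\Omega$. The visit to $K$ splits the letter of this passage as $a=gg'$, where
\[
|g|+|g'|=|a|+O(1),\qquad|g|\ge j-O(1),\qquad|g'|\ge R-j-O(1).
\]
Given $j,g,g'$, the position of the initial point in the passage is known up to $O(1)$. These points therefore have measure $\lesssim e^{-\delta|g|}e^{-\delta|g'|}$. By Corollary~\ref{cor:type} and \eqref{eq:tail}, the total is $\lesssim\sum_jH(j+1)H(R-j+1)\lesssim(H*H)(R)$. The last bound in the lemma follows from the monotonicity of $H$.
\end{proof}

\section{Spectrum of the transfer operators}

Let $\mathcal H$ be the Banach algebra of functions on $V^+$ with finite norm
\[
\|f\|=\|f\|_\infty+\sup_{n\ge0}\ \sup_{w\in\cA^n}\theta^{-n}\operatorname{osc}_{wV^+}f.
\]
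For any word $w$,
\begin{equation}\label{eq:rDelta}
r(w,z)-r(w,z')=\Delta(w^{-1}\xi^-,\xi^-;z,z').
\end{equation}
So by Lemma~\ref{lem:distortion} the functions $r(w,\cdot)-|w|$ are bounded in $\mathcal H$. The same lemma gives $\log h\in\mathcal H$. For $\Re s\ge0$ put
\[
L(s)f(z)=\sum_{a\in\cA}e^{-(\delta+s)r(a,z)}f(az),\qquad \Pi f=\nu(f)h.
\]
The invariance of $I$ and the two partitions of $V^\pm$ give $\nu\circ L(0)=\nu$ and $L(0)h=h$. Therefore the weights
\[
p_w(z)=e^{-\delta r(w,z)}h(wz)/h(z)\asymp e^{-\delta|w|}
\]
satisfy $\sum_{w\in\cA^n}p_w=1$.

\subsection{Non-degeneracy of the cross ratio}
Put $\Lambda^\pm=\Lambda\cap V^\pm$. For a possibly empty word $w$, let $\dd(w)$ be the supremum of $|\Delta(\eta,\eta';z,z')|$ over $\eta,\eta'\in\Lambda^-$ and $z,z'\in w\Lambda^+$.

\begin{lemma}\label{lem:uni}
\begin{itemize}
\item[(1)] We have $\dd(w)>0$. For $b\in\cA^m$ with $m\ge1$,
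\[
\dd(bw)\lesssim\theta^m\dd(w),\qquad e^{-C|b|}\dd(w)\le\dd(wb)\lesssim\theta^m\dd(w).
\]
\item[(2)] There is $c>0$ such that, for every large $m$, some finite set $\mathcal V\subset\cA^m$ has the following property. For every word $w$ there are $u,u',v,v'\in\mathcal V$ such that, for all $z\in wv\Lambda^+$ and $z'\in wv'\Lambda^+$,
\[
c\,\dd(w)\le|r(u,z)-r(u',z)-r(u,z')+r(u',z')|\le\dd(w).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Normalize foliations by $\ip o\cdot=1$ and use Lemma~\ref{lem:linear}. For $\eta\in\Lambda^-$ and $\lambda\in\Lambda^+$ we have $i(\eta,w\lambda)\asymp e^{|w|}$. Hence
\[
|\Delta(\eta,\eta';w\lambda,w\lambda')|\asymp e^{-2|w|}\,|(\mathsf f_\eta\wedge\mathsf f_{\eta'})(M_w\mathsf v_\lambda\wedge M_w\mathsf v_{\lambda'})|.
\]
Both families span, so $\dd(w)\asymp e^{-2|w|}\|{\wedge^2}M_w\|$. This is positive because $\dim\mathsf V\ge2$. Part (1) now follows from $M_{ww'}=M_wM_{w'}$, the bound $\dd(b)\lesssim\theta^m$ of Lemma~\ref{lem:distortion}, and $\|M_b^{-1}\|\lesssim e^{|b|}$.

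For (2), choose $\eta_j\in\Lambda^-$ and $\lambda_j\in\Lambda^+$ such that the $\mathsf f_{\eta_j}$ and the $\mathsf v_{\lambda_j}$ are bases. Since $\nu_o$ has full support, we may choose them so that for each $m$ there are $u_j,v_j\in\cA^m$ with $\eta_j\in u_j^{-1}V^-$ and $\lambda_j\in v_jV^+$. Let $\mathcal V$ consist of these words. As $m\to\infty$ we have $u_j^{-1}\xi^-\to\eta_j$ and $v_j\xi^+\to\lambda_j$. So, uniformly in $w$ and in large $m$, some choice of $u,u',v,v'$ gives
\[
|\Delta(u^{-1}\xi^-,u'^{-1}\xi^-;wv\xi^+,wv'\xi^+)|\gtrsim\dd(w).
\]
Moving the last two points to $z,z'$ changes this by at most $\dd(wv)+\dd(wv')\lesssim\theta^m\dd(w)$. Now use \eqref{eq:rDelta}.
\end{proof}

\subsection{Bounded frequencies}
\begin{lemma}\label{lem:gap}
The powers $L(0)^n$ converge to $\Pi$ exponentially fast. For real $t\ne0$, the spectral radius of $L(it)$ is less than $1$.
\end{lemma}
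\begin{proof}
Conjugating $L(it)$ by $h$ gives an operator with bounded powers
\[
\mathcal L^nf=\sum_{w\in\cA^n}p_w\,e^{-itr(w,\cdot)}f\circ w.
\]
Replacing $f\circ w$ by $f(w\xi^+)$ changes $\mathcal L^n$ by $O_t(\theta^n)$ and produces a compact operator. So the essential spectral radius is at most $\theta$, and it remains to study the equation $\mathcal Lf=\zeta f$ with $|\zeta|=1$.

If $f=0$ almost everywhere, then $|f|=|\mathcal L^nf|\le\theta^n\|f\|$ everywhere, so $f=0$. In general, the invariance of $h\,d\nu$ gives
\[
\int\sum_{w\in\cA^n}p_w\,|e^{-itr(w,\cdot)}f\circ w-\zeta^nf|^2\,h\,d\nu=0.
\]
So $e^{-itr(w,z)}f(wz)=\zeta^nf(z)$ almost everywhere. Since $f\circ w$ has oscillation $O(\theta^n)$, the function $|f|$ is almost everywhere constant. If $t=0$, the same argument shows that $f$ is constant and $\zeta=1$.

If $t\ne0$ and $f\ne0$, then $t$ times the fourfold difference in Lemma~\ref{lem:uni}(2) lies within $O(\theta^m)$ of $2\pi\mathbb Z$ for almost all $z,z'$. Fixing $w$ with $|t|\dd(w)\le1$ and letting $m\to\infty$ contradicts that lemma.
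\end{proof}

\subsection{Large frequencies}
For $R\le\infty$ put $r_R(a,z)=\min(r(a,z),2R)$ on letters, and extend $r_R$ to words as a cocycle. Let $L_R(s)$ be the operator with weights $e^{-\delta r-sr_R}$. Write $t=\Im s$.

\begin{proposition}\label{prop:dolgopyat}
Suppose that $\|\mu\|<\infty$. There are $t_0,c,C>0$ such that the following hold.
\begin{itemize}
\item[(1)] For $|t|\ge t_0$ we have $\|L(it)^nf\|_\infty\le|t|^Ce^{-cn/\log|t|}\|f\|$.
\item[(2)] Suppose that $H\lesssim e^{-2\omega}$, with $\omega$ as in Theorem~\ref{thm:finite}(2). Let $\sigma=\kappa\omega(R)/R$, with $\kappa$ small and $R$ large. Then $\|L_R(s)^nf\|_\infty\le|t|^Ce^{-\sigma n}\|f\|$ whenever $|\Re s|\le\sigma$ and $t_0\le|t|\le e^R$.
\end{itemize}
\end{proposition}
\begin{proof}
In case (1) put $R=\infty$ and $\sigma=0$. We work with \emph{blocks} $b\in\cA^m$, where $m$ is large and fixed, and with words made of blocks. We take $R$ so large that $r_R=r$ on $\mathcal V$. Put
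\[
\cM f=\sum_bp_b\,e^{-sr_R(b,\cdot)}f\circ b,\qquad \cM_+Q=\sum_bp_b\,|e^{-sr_R(b,\cdot)}|^2\,Q\circ b.
\]
Thus $\cM$ is conjugate to $L_R(s)^m$ by $h$. Call $w$ \emph{fine} if $|t|\dd(w)\le1$. For large $t_0$ the empty word is not fine. Say that a positive function $Q$ on $\Lambda^+$ \emph{controls} $f$ if $|f|^2\le Q$ and
\[
|f(z)-f(z')|\le C_1|t|\dd(w)\,Q(z)^{1/2}\qquad\text{for all fine $w$ and all }z,z'\in w\Lambda^+.
\]

\noindent\underline{Claim 1.} \emph{For a suitable $C_1$ and all large $m$, if $Q$ controls $f$ and $Q'\ge\max(|\cM f|^2,\frac14\cM_+Q)$, then $Q'$ controls $\cM f$.}

By \eqref{eq:rDelta}, the formula for $h$ and Lemma~\ref{lem:uni}(1), the functions $\log p_b$ and $r_R(b,\cdot)$ have oscillation $O(\dd(w))$ on $w\Lambda^+$, uniformly in $m$. Also $\dd(bw)\lesssim\theta^m\dd(w)$. By the Cauchy--Schwarz inequality, $|\cM f|^2\le\cM_+Q$ and, for fine $w$,
\[
|\cM f(z)-\cM f(z')|\le C_2(1+C_1\theta^m)\,|t|\dd(w)\,(\cM_+Q)(z)^{1/2}.
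\]
Here $C_2$ is independent of $m$ and $C_1$. Take $C_1=4C_2$ and $C_1\theta^m\le1$.

\medskip\noindent\underline{Claim 2.} \emph{For a sufficiently large fixed $m$ and every $\ell$, there is $\epsilon\in(0,\frac12)$ with the following property. If $Q$ controls $f$ and $e^{-C\ell}\le|t|\dd(w)\le1$, where $C$ is the constant of Lemma~\ref{lem:uni}(1), then $|\cM f|^2\le(1-\epsilon)\cM_+Q$ on $wv\Lambda^+$ for some $v\in\mathcal V$.}

Take $u,u',v,v'$ from Lemma~\ref{lem:uni}(2). Suppose that the inequality fails at some $z\in wv\Lambda^+$ and at some $z'\in wv'\Lambda^+$. With $f_b=e^{-sr_R(b,\cdot)}f\circ b$ we have
\[
\cM_+Q-|\cM f|^2=\sum_bp_b|f_b-\cM f|^2+\sum_bp_b|e^{-sr_R(b,\cdot)}|^2\,(Q-|f|^2)\circ b.
\]
All terms are nonnegative, and $p_b\gtrsim_m1$ for $b\in\mathcal V$. So for $b\in\{u,u'\}$ and small $\epsilon$, at both $z$ and $z'$,
\[
f_b=(1+O_m(\sqrt\epsilon))\,\cM f\qquad\text{and}\qquad Q\circ b\le2|f\circ b|^2.
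\]
The second relation gives $f(bz')/f(bz)=1+O(\theta^m|t|\dd(w))$. Taking the argument of $f_u(z)f_{u'}(z')/(f_{u'}(z)f_u(z'))$ and using Lemma~\ref{lem:uni}(2), we obtain
\[
c\,|t|\dd(w)\le O_m(\sqrt\epsilon)+O(\theta^m|t|\dd(w)).
\]
This is false if $m$ is large and then $\epsilon$ is small. From now on constants may depend on $m$, but they depend on $\ell$ only where indicated.

\medskip\noindent\underline{Iteration.}
Let $f_0$ be constant on each set $b_1\cdots b_n\Lambda^+$, with $|f_0|\le1$. By the computation in Claim 1, $Q_n=\cM_+^n1$ controls $\cM^nf_0$. For $k>n$ let $\Lambda_k$ be the union of the sets $wv\Lambda^+$ that Claim 2 provides for $(\cM^{k-1}f_0,Q_{k-1})$. Then $Q_k=(1-\epsilon\mathbf 1_{\Lambda_k})\cM_+Q_{k-1}$ controls $\cM^kf_0$. Give the word $b_1\cdots b_{2n}$ the probability $p_{b_1\cdots b_{2n}}(z)$. Then
\[
Q_{2n}(z)\le\mathbb E\big[e^{2\sigma r_R(b_1\cdots b_{2n},z)}\,\Xi\big],\qquad
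\Xi=\prod_{k=n+1}^{2n}\big(1-\epsilon\mathbf 1_{\Lambda_k}(b_{k+1}\cdots b_{2n}z)\big).
\]
Given $b_1,\dots,b_j$, the next block equals $b$ with probability $\asymp e^{-\delta|b|}$.

For $k>n$ let $j(k)$ be the least $j<2n$ such that $b_{k+1}\cdots b_j$ is fine. It exists for all but $O(\log|t|)$ values of $k\le 2n$. If $j(k)=j$, then
\[
1<|t|\,\dd(b_{k+1}\cdots b_{j-1})\le\min(e^{C|b_j|},C|t|),
\]
and the middle quantity at least halves when $k$ decreases by one. So $j$ has $O(\min(|b_j|,\log|t|))$ preimages. Let $\mathcal J$ be the set of values $j(k)$ with $|b_{j(k)}|\le\ell$, and put $\chi(b)=\mathbf 1_{|b|>\ell}\min(|b|,\log|t|)$. We obtain
\[
n\le C\Big(\log|t|+\ell\,\sharp\mathcal J+\sum_j\chi(b_j)\Big).
\]
Whether $j\in\mathcal J$ is determined by $b_1,\dots,b_j$. If it is, let $k$ be the least index with $j(k)=j$. Then $w=b_{k+1}\cdots b_j$ satisfies the hypothesis of Claim 2. With conditional probability $\gtrsim1$ the block $b_{j+1}$ is the corresponding $v$, and then the $k$-th factor of $\Xi$ is $1-\epsilon$. Different $j$ use different $k$. Successive conditioning gives $\mathbb E[\Xi^2e^{\gamma_1\sharp\mathcal J}]\le1$ for some $\gamma_1(\ell)>0$.

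By Cauchy--Schwarz and successive conditioning once more, there is $\gamma_0(\ell)\in(0,1]$ such that, for $0<\gamma\le\gamma_0$,
\[
Q_{2n}^2\le|t|^Ce^{-\gamma n}\Theta^{2n},\qquad
\Theta=1+C\sum_be^{-\delta|b|}\big(e^{C\sigma\min(|b|,R)+C\gamma\chi(b)}-1\big).
\]

\noindent\underline{Choice of parameters.}
In case (1) take $\gamma=\gamma_0/\log|t|$. Then $\Theta-1\lesssim\gamma\sum_{|b|>\ell}|b|e^{-\delta|b|}$. The series converges because $\|\mu\|<\infty$, so $\Theta\le e^{\gamma/100}$ for large $\ell$.

In case (2) take $\gamma=\sigma/\sqrt\kappa$. By concavity, $\min(|b|,R)\,\omega(R)/R\le\omega(|b|)$. As $\log|t|\le R$, for small $\kappa$ we get
\[
\Theta-1\lesssim\gamma\sum_b\big(\sqrt\kappa+\mathbf 1_{|b|>\ell}\big)\,|b|\,e^{-\delta|b|+\omega(|b|)}.
\]
This series converges because $\omega$ is subadditive. Choosing $\ell$ large and then $\kappa$ small again gives $\Theta\le e^{\gamma/100}$.

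Finally let $\|f\|\le1$. Approximating $f$ within $\theta^n$ by a function $f_0$ as above gives $|\cM^{2n}f|\le Q_{2n}^{1/2}+\theta^n\Theta^{2n}$ on $\Lambda^+$. Each set $b_1\cdots b_nV^+$ meets $\Lambda^+$, and on it $\cM^{2n}f$ has oscillation $O(|t|\theta^n\Theta^{2n})$. Therefore
\[
\|\cM^{3n}f\|_\infty\lesssim\Theta^n\big(\sup Q_{2n}^{1/2}+|t|\theta^n\Theta^{2n}\big)\lesssim|t|^Ce^{-\gamma n/5}.
\]
This proves (1). It also proves (2), since $\sigma\le\gamma/(15m)$ for small $\kappa$.
\end{proof}

\section{Asymptotics of orbit growth}

\subsection{The renewal formula}
Functions on $[0,\infty)$ are extended by zero, and $\hat f(s)=\int e^{-st}f(t)\,dt$. Let $\cN$ be the measure with an atom of mass $e^{-\delta d(x,gy)}$ at $d(x,gy)$ for each $g\in G$, and let $P=\hat\cN$. With $\phi(t)=e^{-\delta t}\mathbf 1_{t\ge0}$ we have $\tilde N=\phi*\cN$. Put
\begin{gather*}
Z(s)=\sum_{g\in\cG_Z}\ip x{gy}^{-\delta-s},\qquad B(s)f=\sum_{g\in\cG_B}\ip{\xi^-}{gy}^{-\delta-s}f(gy),\\
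A(s)=\sum_{g\in\cG_A}\Big(\frac{\ip{g^{-1}x}\cdot}{\ip{\xi^-}\cdot}\Big)^{-\delta-s}\in\mathcal H.
\end{gather*}
Let $\cN_n$ be the part of $\cN$ coming from $\cG_A\times\cA^n\times\cG_B$ in \eqref{eq:coding}. The pairings telescope, so $\hat\cN_n=BL^nA$. Hence, for $\Re s>0$,
\begin{equation}\label{eq:renewal}
P=Z+B(1-L)^{-1}A.
\end{equation}
By Theorem~\ref{thm:HTS}, for almost every $\eta$ the pair $(x,\eta)$ has a gate, and hence a first gate. So $\nu(A(0))=\sum_{g\in\cG_A}\nu_x(gV^+)=\|\nu_x\|$. In the same way $B(0)h=\sum_{g\in\cG_B}\nu_y(g^{-1}V^-)=\|\nu_y\|$. Thus
\begin{equation}\label{eq:constant}
B(0)\Pi A(0)=\delta c_0.
\end{equation}

Each $X\in\{Z,A,B,L\}$ is a sum $\sum_ge^{-(\delta+s)|g|}X_g(s)$ over a set of bounded type. By \eqref{eq:transverse} and Lemma~\ref{lem:distortion}, the $X_g$ are entire and locally bounded, uniformly in $g$. Expanding them in Taylor series and using \eqref{eq:tail}, we get for $|s|\le1$
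\begin{equation}\label{eq:basic}
X(s)=\sum_{j\ge0}s^j\hat\pi_j(s),\qquad \sum_j2^j|\pi_j|([t,t+1])\lesssim H(t),
\end{equation}
where the $\pi_j$ are vector-valued measures on $[0,\infty)$. Call a function of this form \emph{basic}. Put $X^\sharp(s)=(X(0)-X(s))/s$. It is the transform of $t\mapsto\pi_0((t,\infty))$, minus $\sum_{j\ge1}s^{j-1}\hat\pi_j$. So by \eqref{eq:tail} the functions $A^\sharp,B^\sharp,L^\sharp$ are basic too.

\begin{lemma}\label{lem:expansion}
Suppose that $\|\mu\|<\infty$, and put $c_1=\delta c_0/\|\mu\|$. The basic function $J=(1-L)(1-\Pi)+L^\sharp\Pi$ is invertible near $0$, and for small $s$ with $\Re s>0$,
\begin{equation}\label{eq:expansion}
P(s)=\frac{c_1}s+\hat T_\Omega(s)Y_1(s)+Y_0(s),\qquad Y_1(0)=\frac{c_1}{\|\mu\|}.
\end{equation}
Here $Y_0$ and $Y_1$ are finite sums of products of constants, basic functions and $J^{-1}$.
\end{lemma}
\begin{proof}
As $H$ is integrable, basic functions are continuous on $\Re s\ge0$. We have $\nu(L^\sharp h)=\hat F=\|\mu\|-s\hat T_\Omega$, and so
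\[
\Pi J=s\,\Pi L^\sharp(1-\Pi)+(\|\mu\|-s\hat T_\Omega)\Pi.
\]
In particular $J(0)$ is triangular on $\mathbb Ch\oplus\ker\nu$, with invertible diagonal entries $\|\mu\|$ and $1-L(0)$. Multiplying the identity on the right by $J^{-1}/s$ gives
\[
\|\mu\|\,s^{-1}\Pi J^{-1}=s^{-1}\Pi+\hat T_\Omega\,\Pi J^{-1}-\Pi L^\sharp(1-\Pi)J^{-1}.
\]
Also $1-L=J(1-\Pi+s\Pi)$, so $(1-L)^{-1}=(1-\Pi)J^{-1}+s^{-1}\Pi J^{-1}$. Insert this in \eqref{eq:renewal}. In the term $s^{-1}B\Pi J^{-1}A$, write $A=A(0)-sA^\sharp$ and $B=B(0)-sB^\sharp$, and apply the last display to $s^{-1}B(0)\Pi J^{-1}A(0)$. By \eqref{eq:constant} this gives \eqref{eq:expansion}, with $Y_1=B(0)\Pi J^{-1}A(0)/\|\mu\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}
We first show that a bound of either kind on $E$ or on $T$ gives a bound of the same kind on $T_\Omega$. We then derive the asymptotic formulas from the bound on $T_\Omega$. Since $T\le T_\Omega$, this proves the theorem.

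\begin{lemma}\label{lem:converse}
There are $\epsilon_0,C>0$ with the following property. Let $\Phi$ be $|E|$ or $T$, and let $\varpi(t)=e^{-\sigma t}\sum_{j\le k}(zt)^j/j!$, where $\sigma,z>0$ and $k\ge1$. If $(\sigma+z)(1+\int_0^\infty\Phi\varpi)\le\epsilon_0$, then $\int_0^\infty T_\Omega\varpi\le C(1+\int_0^\infty\Phi\varpi)$.
\end{lemma}
\begin{proof}
The seminorm $\|X\|_\varpi=\sum_{j\le k}\|X^{(j)}(\sigma)\|z^j/j!$ is submultiplicative, and the function $s$ has seminorm $\sigma+z$. We have $\|\hat\pi\|_\varpi\le\int\varpi\,d|\pi|$, with equality for positive measures. Also $\varpi(t+t')\le\varpi(t)\varpi(t')\le e\,\varpi(t)$ for $0\le t'\le1$. Put $\Psi=\int T_\Omega\varpi$, and assume for the moment that
\begin{equation}\label{eq:apriori}
(\sigma+z)(1+\Psi)\le\epsilon_2
\end{equation}
for a small constant $\epsilon_2$. Then $\hat F=\|\mu\|-s\hat T_\Omega$ has bounded seminorm, and so does $\hat H=\hat F\sum_{j<k_0}(1-s\hat F)^j$. The rule $(XY)^\sharp=X^\sharp Y+X(0)Y^\sharp$ gives $\|\hat H^\sharp\|_\varpi\lesssim1+\Psi$. Note that $\hat H^\sharp$ is the transform of $\int_t^\infty H$. So \eqref{eq:basic} gives $\|X^\sharp\|_\varpi\lesssim1+\Psi$, and hence $\|X-X(0)\|_\varpi\lesssim\epsilon_2$, for each basic function $X$ in Lemma~\ref{lem:expansion}.

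By Neumann series, $J^{-1}$, $Y_0$ and $1/Y_1$ have bounded seminorms. By \eqref{eq:expansion},
\[
\hat T_\Omega=\big((\delta+s)\hat E+c_1/\delta-Y_0\big)/Y_1,
\]
so $\Psi\le C(1+\int|E|\varpi)$. Lemma~\ref{lem:compare} gives $\Psi\le\int T\varpi+O(1+\|\hat H\|_\varpi^2)$. This proves the lemma under \eqref{eq:apriori}.

To remove that assumption, increase $z$ continuously from $0$. If $\epsilon_0$ is small, \eqref{eq:apriori} holds at $z=0$, because $T_\Omega\to0$. As long as it holds, its left side is at most $(C+1)\epsilon_0\le\epsilon_2/2$. So it never fails.
\end{proof}

\noindent\textbf{Bounds on $T_\Omega$.}
Suppose that $\Phi\lesssim\psi$ for a slow rate $\psi$. There is $p>0$ with $\psi(t)\lesssim(R/t)^p\psi(R)$ for $t\le R$. As $\psi$ is also bounded, its mean $\bar\psi$ over $[0,R]$ satisfies $\psi(R)\le\bar\psi\lesssim\psi(R)^{1/(p+1)}$. Fix $k>p+1$, and take $\sigma=1/R$ and $(zR)^k=\bar\psi/\psi(R)$. Then $\varpi(t)\asymp e^{-t/R}(1+(zt)^k)$, so $1+\int\Phi\varpi\lesssim R\bar\psi$. Moreover $zR\bar\psi\to0$ as $R\to\infty$. The lemma gives $R(zR)^kT_\Omega(R)\lesssim R\bar\psi$, that is, $T_\Omega\lesssim\psi$.

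Suppose next that $\Phi\lesssim e^{-\kappa\omega}$. Rescaling $\omega$, we may assume $\Phi\lesssim e^{-2\omega}$. Take $k=\lfloor\kappa'\omega(R)\rfloor$, $\sigma=k/R$ and $z=20\sigma$, with $\kappa'$ small. For $t\le R$ we have $\varpi(t)\le e^{zt}\le e^{\omega(t)}$. For $t\ge R$ we have $\varpi(t)\le20^k\le e^{\omega(t)}$. So $\int\Phi\varpi\lesssim1$ uniformly in $\kappa'$, and the lemma applies. On $[R/2,R]$ we have $\varpi\ge e^{-k}(10k)^k/k!\ge e^k$. Therefore $T_\Omega\lesssim e^{-\kappa'\omega}$.

\medskip
In the two remaining arguments, $\phi^-\le\phi\le\phi^+$ are bounded smooth functions that equal $\phi$ outside $[-\epsilon,\epsilon]$. We choose them so that $|\hat\phi^\pm(s)|\lesssim_k(1+\epsilon|s|)^{-k}$ for all $k$ when $|\Re s|\le\delta/2$.

\begin{proof}[Proof of the formula in (1)]
Assume $T_\Omega\lesssim\psi$. Since $F(t)\le2T_\Omega(t/2)/t$, we have $H(t)\lesssim\psi(t)/(1+t)$. Thus $T_\Omega-T=o(\psi)$ by Lemma~\ref{lem:compare}. Also $\cN([0,t])\lesssim1+t$, because $P(s)\lesssim1/s$ as $s\downarrow0$.

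\emph{Low frequencies.} Let $\mathcal K$ be the class of integrable vector-valued functions $f$ on $\mathbb R$ with $\|f(t)\|\lesssim\psi(|t|)/(1+|t|)$. It is closed under convolution and contains the Schwartz functions. The bound
\[
\|f^{*n}(t)\|\le n\|f\|_1^{n-1}\sup_{|t'|\ge|t|/n}\|f(t')\|
\]
shows that $\sum_{n\ge1}f^{*n}\in\mathcal K$ if $f\in\mathcal K$ and $\|f\|_1<1$.

Let $\chi$ be a real Schwartz function whose Fourier transform equals $1$ near $0$ and is supported in $[-1,1]$. If $X$ is basic, then $\hat\chi X$ on the imaginary axis is the transform of $\sum_j\chi^{(j)}*\pi_j\in\mathcal K$. For $X-X(0)$, the $L^1$ norm of this function tends to $0$ when $\chi$ is dilated so that its Fourier support shrinks to $0$. Apply this to the Neumann series of $J^{-1}$ about $J(0)^{-1}$, and then shrink the support once more. We obtain $\hat\chi Y_j=\hat y_j$ with $y_0,y_1\in\mathcal K$. It follows that
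\[
\chi*\cN=c_1\,\chi*\mathbf 1_{[0,\infty)}+y_1*T_\Omega+y_0.
\]
Indeed, after multiplication by $s$ all terms of \eqref{eq:expansion} are continuous up to the imaginary axis. So the two sides have the same derivative, and both vanish at $-\infty$.

For $f\in\mathcal K$ we have $(f*T_\Omega)(R)=T_\Omega(R)\int f+o(\psi(R))$. On $|t|\le R/2$ this follows by dominated convergence from $|T_\Omega(R-t)-T_\Omega(R)|\lesssim|t|\psi(R)/R$. The range $t>R/2$ contributes $O(\psi(R)R^{-1}\int_0^RT_\Omega)$, and the range $t<-R/2$ contributes $o(\psi(R))$. Convolving the last display with $\phi$ therefore gives
\[
(\chi*\tilde N)(R)=\frac{c_0}{\|\mu\|}+\frac{c_0}{\|\mu\|^2}T_\Omega(R)+o(\psi(R)).
\]

\emph{High frequencies.} It remains to show that $((\phi-\chi*\phi)*\cN)(R)=o(\psi(R))$. Fix $0<\gamma<1/(p+3)$. Put $\cN''=\sum_{n\ge R^\gamma}\cN_n$ and $\cN'=\cN-\cN''$.

Each $\cN_n$ has bounded mass. If $d(x,gy)\ge R/2$, then one of the $n+2$ factors of $g$ in \eqref{eq:coding} has length at least $R/(2n+4)-O(1)$. Using \eqref{eq:additive}, \eqref{eq:tail} and $\sum_{w\in\cA^j}e^{-\delta|w|}\asymp1$, we get $\cN_n([R/2,\infty))\lesssim(n+2)H(R/(2n+4))$. Hence
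\[
\cN'([R/2,\infty))\lesssim R^{\gamma(p+3)-1}\psi(R)=o(\psi(R)).
\]
The measure $\cN'$ has mass $O(R^\gamma)$ and $\phi-\chi*\phi$ decays rapidly. So $\cN'$ contributes $o(\psi(R))$.

We have $\|A(it)\|\lesssim1+|t|$ and $|B(it)f|\lesssim\|f\|_\infty$. On the support of $1-\hat\chi$, Lemma~\ref{lem:gap} and Proposition~\ref{prop:dolgopyat}(1) thus give
\[
|\hat\cN_n(it)|\lesssim(2+|t|)^Ce^{-cn/\log(2+|t|)}.
\]
Take $\epsilon=R^{-p-2}$. Apply Fourier inversion, split the integral at $|t|=\epsilon^{-2}$, and sum over $n\ge R^\gamma$. This shows that $(\phi^\pm-\chi*\phi^\pm)*\cN''$ is smaller than any power of $1/R$. Also $|(\chi*(\phi^\pm-\phi)*\cN'')(R)|\lesssim\epsilon R=o(\psi(R))$. Since $\phi^-*\cN''\le\phi*\cN''\le\phi^+*\cN''$, the proof is complete.
\end{proof}

\begin{proof}[Proof of the bound on $E$ in (2)]
Rescaling $\omega$, we may assume $H\lesssim e^{-2\omega}$. Each term of $Z,A,B,L$ contains a factor $e^{-(\delta+s)l}$, where $l$ is the logarithm of a pairing or of a ratio of pairings. Replace it by $e^{-\delta l-s\min(l,2R)}$. Then \eqref{eq:renewal} defines the transform $P_R$ of a positive measure, which for large $R$ agrees with $\cN$ on $(-\infty,R+1]$. The values of the four functions at $0$ are unchanged.

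Let $\sigma=\kappa\omega(R)/R$ with $\kappa$ small. On the rectangle $|\Re s|\le\sigma$, $|t|\le2t_0$, the modified functions and their first two derivatives are bounded uniformly in $R$. This follows from \eqref{eq:tail} and $\sigma\min(|g|,2R)\le\omega(|g|)$. As $R\to\infty$ we have $L_R(it)\to L(it)$ uniformly there, and $L_R^\sharp(0)\to L^\sharp(0)$. So the modified $J$ is uniformly invertible near $0$. By Lemma~\ref{lem:gap}, $1-L_R$ is uniformly invertible on the rest of the rectangle. Thus $|P_R(s)|\lesssim1/|s|$ on the rectangle. Its only pole there is at $0$, and the residue is $\delta c_0/W_\Omega(2R)$, because $\nu(L_R^\sharp(0)h)=W_\Omega(2R)$.

By Proposition~\ref{prop:dolgopyat}(2), $P_R$ continues holomorphically to $|\Re s|\le\sigma$, $t_0\le|t|\le e^R$, with $|P_R|\lesssim|t|^C/\sigma$. On the whole line $\Re s=\sigma$ we have $|P_R|\le P_R(\sigma)\lesssim1/\sigma$. In the formula
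\[
(\phi^\pm*\cN)(R)=\frac1{2\pi i}\int_{\Re s=\sigma}\hat\phi^\pm(s)P_R(s)e^{sR}\,ds,
\]
move the part $|t|\le e^R$ of the contour to $\Re s=-\sigma$. For $e^{-R/2}\le\epsilon\le1$, the parts at height at least $e^R$ are negligible by the decay of $\hat\phi^\pm$. We obtain
\[
\tilde N(R)=\frac{c_0}{W_\Omega(2R)}+O\big(\epsilon+\sigma^{-1}\epsilon^{-C}e^{-\sigma R}\big).
\]
Take $\epsilon=e^{-\sigma R/(C+1)}$. Since $\sigma^{-1}\lesssim R=e^{o(\omega(R))}$, this gives $E\lesssim e^{-\kappa'\omega}$ for some $\kappa'>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:infinite}}
By Lemma~\ref{lem:compare} we may replace $W$ by $W_\Omega$. Put $\rho(s)=|s|W(1/|s|)$, which tends to $0$ with $s$. By \eqref{eq:tail}, $\|X(s)-X(0)\|\lesssim\rho(s)$ for $X\in\{Z,A,B,L\}$ and small $s$ with $\Re s\ge0$. By Lemma~\ref{lem:gap} and perturbation theory, $L(s)$ has a simple leading eigenvalue
\[
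\lambda(s)=\nu(L(s)h)+O(\rho(s)^2)=1-s\hat F(s)+O(\rho(s)^2),
\]
and the rest of its spectrum stays in a disc of radius less than $1$. So by \eqref{eq:renewal} and \eqref{eq:constant},
\begin{equation}\label{eq:pole}
P(s)=\frac{\delta c_0+o(1)}{1-\lambda(s)}\qquad(s\to0,\ \Re s>0).
\end{equation}

\begin{proof}[Proof of (1)]
For real $s$, concavity of $W$ gives $s\hat F(s)=s^2\hat W(s)\asymp\rho(s)$. The transform of $\tilde N$ is $P(s)/(\delta+s)$, so \eqref{eq:pole} gives the stated limit. Taking $s=1/R$ gives $\int_0^R\tilde N\lesssim R/W(R)$. Taking $s=k/R$, and using this upper bound on each interval $[jR,(j+1)R]$, gives
\[
\frac{R}{kW(R)}\lesssim\int_0^R\tilde N+\frac{e^{-k}R}{W(R)}.
\]
For a large fixed $k$ this is the lower bound.
\end{proof}

Now let $W$ be regularly varying of index $\alpha<1$. As $R\to\infty$, uniformly for $|\zeta|=1$ with $\Re\zeta>0$,
\begin{equation}\label{eq:abel}
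\hat F(\zeta/R)\sim\Gamma(1+\alpha)\zeta^{-\alpha}W(R).
\end{equation}
Indeed, the part of the integral over $[0,kR]$, divided by $W(R)$, converges to $\int_0^ke^{-\zeta t}d(t^\alpha)$. (For $\alpha=0$ this is read as $1$.) As $F$ is monotone, the rest is $O(RF(kR))=O(W(kR)/k)$. Letting $k\to\infty$ proves \eqref{eq:abel}. In particular $|1-\lambda(s)|\asymp\rho(s)$.

\begin{proof}[Proof of (2)]
Let $\varphi$ be integrable and continuous, with compactly supported $C^1$ Fourier transform. With $s=1/R+it$,
\begin{equation}\label{eq:inversion}
\int\varphi(R-t')e^{1-t'/R}\,d\cN(t')=\frac1{2\pi}\int\hat\varphi(it)P(s)e^{sR}\,dt.
\end{equation}
By \eqref{eq:pole} and \eqref{eq:abel}, $W(R)$ times the part $|t|\le k/R$ converges to
\[
\frac{\delta c_0\int\varphi}{\Gamma(1+\alpha)}\cdot\frac1{2\pi i}\int_{1-ik}^{1+ik}e^\zeta\zeta^{\alpha-1}\,d\zeta.
\]
As $k\to\infty$ this tends to $\delta c_0C_\alpha\int\varphi$, because $\Gamma(1+\alpha)\Gamma(1-\alpha)=1/C_\alpha$.

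On bounded parts of the line $\Re s=1/R$, \eqref{eq:tail} bounds the derivatives of $Z,A,B,L$ by $O(W(R))$. The resolvent is $O(1/\rho(s))$ near $0$, and is bounded elsewhere by Lemma~\ref{lem:gap}. Integrating by parts, we bound the part $|t|\ge k/R$ by a multiple of
\[
\frac1{kW(R/k)}+\frac{W(R)}R\int_1^{R/k}\frac{dt}{W(t)^2}\lesssim\frac{k^{2\alpha-1}}{W(R)}
\]
for large $R$. Here we used $\alpha<\frac12$ and Karamata's theorem. Hence $W(R)$ times \eqref{eq:inversion} tends to $\delta c_0C_\alpha\int\varphi$.

The indicator of an interval lies between two such functions $\varphi$ with arbitrarily close integrals. So $W(R)\,\cN([R,R+\epsilon))\to\delta c_0C_\alpha\epsilon$ for every $\epsilon>0$. Convolving with $\phi$ proves (2).
\end{proof}

\begin{proof}[Proof of (3)]
Fix $\epsilon>0$ and put $n=\lfloor\epsilon R/W(R)\rfloor$. Apply \eqref{eq:inversion} to the smaller measure $\sum_{j\ge n}\cN_j$, whose transform is $BL^n(1-L)^{-1}A$. Apart from the contribution of $\lambda(s)$ near $0$, this transform is exponentially small in $n$.

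Since $\alpha>0$, \eqref{eq:abel} gives $|\lambda(s)|\le1-c\rho(s)$. So $|\lambda(\zeta/R)|^n\le\exp(-c\epsilon|\zeta|^{(1-\alpha)/2})$ by Potter's bounds. By dominated convergence, $W(R)$ times the integral tends to
\[
\frac{\delta c_0\int\varphi}{\Gamma(1+\alpha)}\cdot\frac1{2\pi i}\int_{\Re\zeta=1}e^{\zeta-\epsilon\Gamma(1+\alpha)\zeta^{1-\alpha}}\zeta^{\alpha-1}\,d\zeta.
\]
Bending the contour into a Hankel contour shows that this tends to $\delta c_0C_\alpha\int\varphi$ as $\epsilon\to0$. As before we conclude that $\liminf W\tilde N\ge c_0C_\alpha$.

On the other hand, (1) and Karamata's Tauberian theorem give $\int_0^R\tilde N\sim\int_1^Rc_0C_\alpha/W$. Together these yield $\int_{R/2}^R|W\tilde N-c_0C_\alpha|=o(R)$, which implies (3).
\end{proof}

\section{Applications}

\noindent\textbf{Statistically convex cocompact subgroups.}
For $M>0$, let $\mathcal E_M$ be the set of $g\in G$ for which some geodesic from $\bar B(o,M)$ to $\bar B(go,M)$ has interior disjoint from the closed $M$-neighborhood of $Go$. The group $G$ is \emph{statistically convex cocompact} if some $\mathcal E_M$ has critical exponent less than $\delta$. Such groups are of divergence type \cite[Theorem B]{YangSCC}.

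\begin{proof}[Proof of Corollary~\ref{cor:scc}]
A power saving with $c>0$ implies that $G$ is of divergence type. By Theorem~\ref{thm:infinite}(1), $\|\mu\|<\infty$ and $c=c_0/\|\mu\|$. By the proof of Theorem~\ref{thm:finite}, $H$ decays exponentially. If $M>M_0$, the endpoints of a nondegenerate geodesic as in the definition of $\mathcal E_M$ have no gate. So $\mathcal E_M$ has bounded type by Lemma~\ref{lem:extension}, and its exponent is less than $\delta$ by \eqref{eq:tail}.

Conversely, suppose that $\mathcal E_M$ has exponent less than $\delta$. Given a letter $a$, cut the geodesic from $o$ to $ao$ as follows. From each cut point travel for time $\ell$, and make the next cut at the first point from then on that is within $M$ of $Go$. This gives
\[
a=g_1\cdots g_jg',\qquad|g'|\le\ell+M,\qquad|a|\ge\sum_i(|g_i|-2M).
\]
Let $\cG$ be the set of all $g_i$ that occur. They have length at least $\ell-2M$. By Corollary~\ref{cor:type} they lie in a set of bounded type independent of $\ell$. So $\sum_{g\in\cG}e^{-\delta(|g|-2M)}<1$ for large $\ell$.

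Each $g\in\cG$ is the product of an element of length at most $\ell+2M$ and an element of $\mathcal E_M\cup\{1\}$. So the last inequality remains true with some $\delta'<\delta$ in place of $\delta$. Hence $\sum_ae^{-\delta'|a|}<\infty$. Thus $T_\Omega$ decays exponentially, and Theorem~\ref{thm:finite}(2) applies.

If $G$ has torsion, both arguments apply with the letters of a torsion-free subgroup of finite index. Indeed, every element of $G$ is within bounded distance of that subgroup, and the hypotheses of Lemma~\ref{lem:extension} and Corollary~\ref{cor:type} tolerate bounded errors.
\end{proof}

\noindent\textbf{Subgroups with prescribed rates.}
We now prove Theorem~\ref{thm:examples}. Fix a summable sequence $f_n\ge0$. Let $\Gamma_0<\Mod(S)$ be a convex cocompact free group with basis $\mathsf a,\mathsf b,\mathsf c,\mathsf e$ \cite{FM}. Its boundary embeds in $\UE$, and geodesics of its Cayley tree stay at bounded distance from Teichm\"uller geodesics. In particular $|gg'|=|g|+|g'|+O(1)$ for reduced products.

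Put $D=8\max(|\mathsf a|,|\mathsf b|,|\mathsf c|)$. A positive word $v$ of length $n\ge1$ in $\mathsf a,\mathsf b,\mathsf c$ is a \emph{stem} of \emph{level} $n$. For each stem choose $k\ge1$ such that $s_v=v\mathsf e^kv^{-1}$ has $|s_v|=Dn+O(1)$. These elements are free generators of the group they generate. Write $t_n=s_{\mathsf c^n}$. Fix $\delta>0$ small in terms of $\Gamma_0$, in particular with $e^{\delta D}\le2$, and call $e^{-\delta|g|}$ the \emph{weight} of $g$.

\medskip\noindent\emph{Step 1: the main generators.}
Let $n_0$ be large. For each $n\ge n_0$, go through the stems $v\in\{\mathsf a,\mathsf b\}^n$ in lexicographic order. Keep the $i$-th generator $s_v$ if the weight already kept at this level is less than $i2^{-n}f_n$. Each $s_v$ has weight at least $2^{-n}f_n$. So the kept generators of level $n$ with a given prefix of length $j$ have total weight
\begin{equation}\label{eq:spread}
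2^{-j}f_n+O(e^{-\delta Dn}).
\end{equation}
Below, $s,s',s_i$ range over the kept generators, the $t_n$, and their inverses. The \emph{depth} of a turn $(s,s')$ is the word length of the common prefix $v$ of the two stems, and we put $\varkappa(s,s')=e^{2\delta|v|}$. A reduced word $s_1\cdots s_m$ has weight at most $C^m\prod e^{-\delta|s_i|}\prod\varkappa(s_i,s_{i+1})$. By \eqref{eq:spread}, the generators with a given prefix of length $j$ have total weight $O(e^{-\delta Dj})$. Hence, uniformly in $n_0$,
\begin{equation}\label{eq:rows}
\sup_s\sum_{s':\ \operatorname{depth}(s,s')\ge j}\varkappa(s,s')e^{-\delta|s'|}\lesssim e^{-\delta Dj/2}.
\end{equation}
The total weight of the kept generators tends to $0$ as $n_0\to\infty$. With \eqref{eq:rows}, this shows that for large $n_0$ they generate a group of finite total weight.

\medskip\noindent\emph{Step 2: tuning the exponent.}
Go through $t_1,t_2,\dots$, and add $t_k$ to the generating set if the group still has finite total weight. Let $G$ be the resulting group. We claim that it has exponent $\delta$ and is of divergence type.

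If $\delta$ is less than the exponent of $\langle t_1,t_2\rangle$, some $t_k$ is rejected. In a reduced word in $t_k$ and the generators accepted before it, replace each occurrence of $t_k^{\pm1}$ independently by $t_{k+1}^{\pm1}$ or $t_{k+2}^{\pm1}$. Each replacement alters boundedly many symbols of the reduced word in $\Gamma_0$, so it changes the length by at most a constant $C_3$ independent of $\delta$. If $e^{\delta C_3}\le2$, the total weight does not decrease. So if $t_k$ is rejected, then so is $t_{k+1}$ or $t_{k+2}$. There are thus infinitely many rejections.

If $t_k$ is rejected and $g_i\in G$, a reduced product satisfies
\[
|g_0t_k^{\pm1}g_1\cdots t_k^{\pm1}g_m|\ge\sum_i|g_i|+m\big(|t_k|-4|\mathsf c^k|-C\big)\ge\sum_i|g_i|+m(Dk/2-C').
\]
If $G$ had finite total weight, so would $\langle G,t_k\rangle$ for all large $k$, a contradiction. So $G$ has infinite total weight.

Finally, the reduced words of length $m$ that begin and end with a fixed generator freely generate a semigroup. Every finitely generated subgroup of $G$ has finite total weight, so these words have total weight at most $1$. Any reduced word can be padded to this form with boundedly many fixed generators. So the words of length $m$ have total weight $O(1)$. As $|s_1\cdots s_m|\gtrsim m$, the exponent of $G$ is $\delta$.

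\medskip\noindent\emph{Step 3: the measure.}
The core graph of $G$ in $\Gamma_0$ is a tree of stems with one loop for each generator. By Theorem~\ref{thm:HTS}, almost every line reads a bi-infinite reduced word in the generators. For a large fixed $j$, this word has infinitely many turns of depth less than $j$ in both directions. Call a word \emph{deep} if all its turns have depth at least $j$.

For $w=s_1\cdots s_m$ consider the lines $(\xi,w\eta)$, where $\xi$ does not begin with $s_1$ and $\eta$ does not begin with $s_m^{-1}$. By conformality their transverse mass is
\[
\mu[w]=e^{-\delta|w|}\iint\varrho(\xi,w\eta)^{-\delta}\varrho(w^{-1}o,\eta)^{-\delta}\,d\nu_o(\xi)\,d\nu_o(\eta).
\]
The two factors of the integrand are comparable to the values of $\varkappa$ at the turns before and after $w$.

Split the limit points beginning with $s$ at their first turn of depth less than $j$. Their $\nu_o$-measure is then bounded by a multiple of the total weight of the deep words beginning with $s$. This is $O(e^{-\delta|s|})$ by \eqref{eq:rows}. Using \eqref{eq:rows} again, the double integral is uniformly bounded, and adjacent turns of depth at least $j'$ contribute $O(e^{-\delta Dj'/2})$ to it.

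Hence $\mu[w]\lesssim e^{-\delta|w|}$. Moreover, by (A.2), when the stem of $s$ tends to $\zeta\in\{\mathsf a,\mathsf b\}^{\mathbb N}$,
\[
e^{\delta|s|}\mu[s]\longrightarrow\Big(\int\varrho(\xi,\zeta)^{-\delta}d\nu_o(\xi)\Big)^2,
\]
and the limit is continuous and positive in $\zeta$. By \eqref{eq:spread} there is $c_2>0$ such that
\begin{equation}\label{eq:level}
\sum_{s\text{ of level }n}\mu[s]=(c_2+o(1))f_n+O(e^{-\delta Dn/2}).
\end{equation}
Let $\mu_j[s]$ be the part of $\mu[s]$ for which both adjacent turns have depth less than $j$. It differs from $\mu[s]$ by $O(e^{-\delta Dj/2}e^{-\delta|s|})$.

The turns cut a line into arcs, and the arc of $s$ has length at most $|s|+O(1)$. Distance to $Go$ is coarsely comparable to distance to the root of the core graph. So an arc can meet $K$ only within bounded distance of its endpoints. If $M$ is large in terms of $j$, turns of depth less than $j$ lie in $K$, and an arc between two such turns has length $|s|+O_j(1)$. Consequently
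\[
\sum_s\mu_j[s]\min(|s|-C,R)\le W(R)\le\sum_s\mu[s]\big(\min(|s|,R)+C\big).
\]
So $\|\mu\|<\infty$ exactly when $\sum nf_n<\infty$. By Lemma~\ref{lem:compare} the asymptotics of $W$ do not depend on $M$, so we may let $j\to\infty$. In the infinite case this gives
\begin{equation}\label{eq:Wexample}
W(R)\sim c_2\sum_nf_n\min(Dn,R).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
(1) For each $R$, the convex function $t\mapsto\psi(2R)(1-t/(2R))_+$ lies below $\psi$. So $\psi$ is comparable to its greatest convex minorant. Let $f_n$ be the second differences of this minorant. Then $\sum_nf_n(n-R)_+\asymp\psi(R)$. For a large fixed $j$, \eqref{eq:level} gives
\[
T(R)\ge\sum_s\mu_j[s]\,(|s|-C-R)_+\gtrsim\psi(R).
\]
An excursion outside $K$ is contained in the arcs of a deep word $w=s_1\cdots s_m$. By \eqref{eq:rows} and \eqref{eq:spread},
\[
T(R)\lesssim\sum_{w\text{ deep}}e^{-\delta|w|}\sum_{i=1}^m\Big(|s_i|+C-\frac Rm\Big)_+\lesssim\sum_mm2^{-m}\psi(R/m)\lesssim\psi(R).
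\]
So $T\asymp\psi$, and Theorem~\ref{thm:finite}(1) gives $E\asymp\psi$.

(2) Take $f_n=n^{\alpha-2}\log n$. By \eqref{eq:Wexample}, $W$ is unbounded and regularly varying of index $\alpha$. If $\alpha\ge\frac12$, add $n^{\alpha-1}$ to $f_n$ whenever $n$ is a power of $2$. This adds $O(R^\alpha)$ to the sum in \eqref{eq:Wexample}, so still $W(R)\sim cR^\alpha\log R$. For such $n$ and $R=Dn+C$, the generators of level $n$ alone give $\tilde N(R)\gtrsim n^{\alpha-1}$. Hence $W(R)\tilde N(R)\gtrsim n^{2\alpha-1}\log n\to\infty$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Aaronson} J. Aaronson, \emph{An introduction to infinite ergodic theory}, Amer. Math. Soc., 1997.
\bibitem{AH1} F. Arana-Herrera, Effective mapping class group dynamics I: Counting lattice points in Teichm\"uller space, Duke Math. J. 172 (2023).
\bibitem{AH3} F. Arana-Herrera, Effective mapping class group dynamics III: Counting filling closed curves on surfaces, Camb. J. Math. 12 (2024).
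\bibitem{ABEM} J. Athreya, A. Bufetov, A. Eskin, M. Mirzakhani, Lattice point asymptotics and volume growth on Teichm\"uller space, Duke Math. J. 161 (2012).
\bibitem{CK} I. Choi, D. M. Kim, Non-arithmeticity of length spectra of subgroups of mapping class groups, arXiv:2605.13064.
\bibitem{Coulon} R. Coulon, Patterson--Sullivan theory for groups with a strongly contracting element, Ergodic Theory Dynam. Systems 44 (2024); Ergodicity of the geodesic flow for groups with a contracting element, preprint, 2023.
\bibitem{Dolgopyat} D. Dolgopyat, On decay of correlations in Anosov flows, Ann. of Math. 147 (1998).
\bibitem{Erickson} K. B. Erickson, Strong renewal theorems with infinite mean, Trans. Amer. Math. Soc. 151 (1970).
\bibitem{FM} B. Farb, L. Mosher, Convex cocompact subgroups of mapping class groups, Geom. Topol. 6 (2002).
\bibitem{FLP} A. Fathi, F. Laudenbach, V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).
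\bibitem{GaMa} F. Gardiner, H. Masur, Extremal length geometry of Teichm\"uller space, Complex Variables Theory Appl. 16 (1991).
\bibitem{GL} A. Garsia, J. Lamperti, A discrete renewal theorem with infinite mean, Comment. Math. Helv. 37 (1962).
\bibitem{Gekhtman} I. Gekhtman, Dynamics of convex cocompact subgroups of mapping class groups, arXiv:1204.1741.
\bibitem{GM} I. Gekhtman, B. Ma, Dynamics of subgroups of mapping class groups, arXiv:2311.03779.
\bibitem{Gouezel} S. Gou\"ezel, Sharp polynomial estimates for the decay of correlations, Israel J. Math. 139 (2004).
\bibitem{HM} J. Hubbard, H. Masur, Quadratic differentials and foliations, Acta Math. 142 (1979).
\bibitem{Kerckhoff} S. Kerckhoff, The asymptotic geometry of Teichm\"uller space, Topology 19 (1980).
\bibitem{Lalley} S. Lalley, Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits, Acta Math. 163 (1989).
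\bibitem{LP} J. Li, W. Pan, Exponential mixing of geodesic flows for geometrically finite hyperbolic manifolds with cusps, Invent. Math. 231 (2023).
\bibitem{LS} F. Luo, R. Stong, Dehn--Thurston coordinates for curves on surfaces, Comm. Anal. Geom. 12 (2004).
\bibitem{Margulis} G. Margulis, \emph{On some aspects of the theory of Anosov systems}, Springer, 2004.
\bibitem{MP} J. McCarthy, A. Papadopoulos, Dynamics on Thurston's sphere of projective measured foliations, Comment. Math. Helv. 64 (1989).
\bibitem{MT} I. Melbourne, D. Terhesiu, Operator renewal theory and mixing rates for dynamical systems with infinite measure, Invent. Math. 189 (2012); Operator renewal theory for continuous time dynamical systems with finite and infinite measure, arXiv:1404.2508.
\bibitem{Mirzakhani} M. Mirzakhani, \emph{Simple geodesics on hyperbolic surfaces and the volume of the moduli space of curves}, thesis, Harvard, 2004.
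\bibitem{Miyachi} H. Miyachi, Teichm\"uller rays and the Gardiner--Masur boundary of Teichm\"uller space II, Geom. Dedicata 162 (2013); Unification of extremal length geometry on Teichm\"uller space via intersection number, Math. Z. 278 (2014).
\bibitem{PH} R. Penner, J. Harer, \emph{Combinatorics of train tracks}, Princeton Univ. Press, 1992.
\bibitem{PS} M. Pollicott, R. Sharp, Orbit counting for some discrete groups acting on simply connected manifolds with negative curvature, Invent. Math. 117 (1994).
\bibitem{RL} J. Rivera-Letelier, A connecting lemma for rational maps satisfying a no-growth condition, Ergodic Theory Dynam. Systems 27 (2007).
\bibitem{Roblin} T. Roblin, Ergodicit\'e et \'equidistribution en courbure n\'egative, M\'em. Soc. Math. Fr. 95 (2003).
\bibitem{Sarig} O. Sarig, Subexponential decay of correlations, Invent. Math. 150 (2002).
\bibitem{Vidotto} P. Vidotto, Ergodic properties of some negatively curved manifolds with infinite measure, M\'em. Soc. Math. Fr. 160 (2019).
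\bibitem{YangSCC} W. Yang, Statistically convex-cocompact actions of groups with contracting elements, Int. Math. Res. Not. (2019).
\bibitem{YangConf} W. Yang, Conformal dynamics at infinity for groups with contracting elements, arXiv:2208.04861.
\end{thebibliography}
\end{document}
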